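\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\WDiv}{\operatorname{WDiv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
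\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{A logarithmic bound for the iteration of Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and Moraga showed that the iteration of Cox rings of a klt singularity, or of a germ of a Fano type morphism, stops after a number of steps bounded in terms of the dimension $n$.
Their proof rests on the finiteness and the Jordan property of regional fundamental groups, and through the latter on the boundedness of Fano varieties.
This article gives a short proof that needs none of the three.
We replace them by the Riemann--Roch theorem and classical facts about finite groups.
The resulting bound is explicit and of order $\log n$, which is the correct order of growth.
We also show that it matters that the germ is Henselian: over a Zariski local base the iteration still stops, but it can take arbitrarily long already in dimension two.
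\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Cox ring of a normal variety collects the sections of all its divisor classes in one graded ring~\cite{ADHL15}.
It is a polynomial ring for complete toric varieties~\cite{Cox95}, and it is finitely generated for varieties of Fano type~\cite{BCHM10}.
If the class group is free, then the Cox ring is factorial~\cite{EKW04}.
In the presence of torsion it need not be, and one may then pass to the Cox ring of its spectrum and repeat.

This iteration was introduced by Arzhantsev, Braun, Hausen, and Wrobel for singularities with a torus action of complexity one~\cite{ABHW18}.
Braun proved that it reaches a factorial ring for Fano type varieties and klt quasi-cones~\cite{Bra19}.
Braun and Moraga extended it to pairs, klt singularities, and Fano type morphisms, and their main theorem bounds the number of steps in terms of the dimension~\cite{BM21}.
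Our purpose is to give a simpler proof of that theorem, which also yields an explicit constant.

\begin{introthm}[{Cf.~\cite[Theorems 3 and 4.16]{BM21}}]\label{introthm:main}
For every $n\geq 1$ there is an explicit integer $k(n)=O(\log n)$ with the following property.
Let $Z$ be the spectrum of the Henselized local ring of a complex variety at a closed point.
Let $X\to Z$ be a projective contraction with $\dim X=n$, and let $(X,\Delta)$ be of Fano type over $Z$.
Then $\Cox^{(k)}(X/Z,\Delta)$ exists for all $k$.
For $k\geq k(n)$ it is factorial, so the iteration is constant from there on.
\end{introthm}

The case $X=Z$ is that of a klt singularity, and the case $Z=\Spec\cc$ is that of a projective Fano type pair.
The order of growth cannot be improved: quotient singularities force $k(n)\geq \lfloor \log_2 n\rfloor-1$ (Example~\ref{ex:sharp}).

As in~\cite{Bra19,BM21}, the first step is to trade the iteration for a tower of finite abelian covers
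\[
X\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots,
\]
which corresponds to the derived series of the Galois group of $X_k\to X$.
In~\cite{BM21}, the tower is then controlled by two deep results.
The regional fundamental group of a klt singularity is finite~\cite{Bra21}, and it has an abelian subgroup of bounded index~\cite{BFMS22}.
The second result depends on the Jordan property of Prokhorov and Shramov~\cite{PS16}, and hence on Birkar's boundedness of Fano varieties~\cite{Bir21}.
We are not aware of any other proof.

Our observation is that one only needs to bound the derived length of a finite solvable group, and that the vanishing of the higher cohomology of the structure sheaf is enough for this.

\begin{introthm}\label{introthm:solvable}
For every $n\geq 1$ there is an explicit integer $d(n)=O(\log n)$ with the following property.
Let $X\to Z$ be a projective contraction of normal varieties with $\dim X=n$.
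Assume that $R^if_*\oo_W=0$ for $i>0$, where $W\to X$ is a resolution and $f\colon W\to Z$ is the induced map.
Let a finite solvable group $G$ act on $X\to Z$, faithfully on $X$ and with a fixed closed point on $Z$.
Then the derived length of $G$ is at most $d(n)$.
\end{introthm}

This applies not only to Fano type morphisms, but also to rational singularities and to rationally connected varieties.
The proof takes about two pages.
A $p$-subgroup of $G$ preserves a smooth projective variety $S$, inside a fiber of $f$, with $\chi(\oo_S)$ prime to $p$.
By Riemann--Roch, the flag bundle of $S$ has a linearized polarization whose degree has bounded $p$-part.
Representations of $p$-groups are monomial, so we can cut by semi-invariant sections until we reach a point with a bounded orbit.
The tangent space at that point controls the $p$-subgroup, and Zassenhaus's theorem on solvable linear groups then controls $G$.
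Fundamental groups play no role in this article.
The minimal model program enters only through the finite generation of Cox rings~\cite{BCHM10}, which is needed for the iteration to exist.

Characteristic numbers have been used before to constrain actions of $p$-groups, and we take from this literature the idea of comparing $\chi(\oo_S)$ with the denominators of the Todd class.
Haution's fixed point theorems~\cite{Hau19} were applied by Xu~\cite{Xu20} to rationally connected varieties when $p>n+1$.
Koll\'ar and Zhuang~\cite{KZ24} found small orbits for abelian $p$-groups.
Mundet i Riera~\cite{MiR18} found small orbits for arbitrary $p$-groups, with a bound depending on the cohomology of the manifold.
The closest work is that of Haution~\cite{Hau26}.
Using essential dimension and the Karpenko--Merkurjev theorem, he shows that a $p$-group acting faithfully on a smooth projective $n$-fold with a Chern number not divisible by $p^{c+1}$ embeds in $\GL_{p^cn}$, and he deduces bounds on its derived length.
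When $Z$ is a point, this could replace our analysis of $p$-subgroups, with different constants.
For general $Z$ the action on $S$ need not be faithful, so we produce an orbit instead (Proposition~\ref{prop:orbit}), by an elementary argument.

In~\cite[Section 4.1]{BM21}, the base is also allowed to be Zariski local or affine.
Cox rings then depend on choices, and the covers $X_k\to X$ need not be Galois, although the argument there treats them as such~\cite[Corollary 4.11]{BM21}.
The next theorem recovers the termination statement~\cite[Theorem 2]{BM21} in the Zariski local setting, proves the bound whenever the covers are Galois, and shows that the bound fails in general.

\begin{introthm}\label{introthm:zariski}
In the situation of Theorem~\ref{introthm:main}, replace the Henselized local ring by the local ring itself.
\begin{enumerate}
\item For any choice of Cox rings, the iteration exists and reaches a factorial ring.
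\item If the covers $X_k\to X$ are Galois, then it does so in at most $k(n)$ steps.
\item For every $j$ there is an example with $n=2$ in which every choice requires at least $j$ steps. There is also such an example over an affine curve.
\end{enumerate}
\end{introthm}

\subsection*{Structure of the paper}
Section~\ref{sec:prel} fixes the definitions and lists the main results that we quote.
Section~\ref{sec:groups} contains the new argument, which bounds orbits of $p$-groups and derived lengths of solvable groups.
Section~\ref{sec:bounded} builds the tower of finite covers and bounds the iteration; no result of~\cite{BM21} is assumed.
Section~\ref{sec:ex} gives two examples and derives the theorems stated above.

\section{Preliminaries}\label{sec:prel}

The ground field is $\cc$, and varieties are irreducible and quasi-projective.
For singularities of pairs we follow~\cite{KM98}.
The four subsections below deal with Cox rings, Fano type germs, finite covers, and finite groups.

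\subsection{Cox rings and their iteration}
We start with the Cox ring of a pair, in the sense of~\cite[Section 3.1]{BM21}.

Let $X$ be a normal integral noetherian $\cc$-scheme with function field $\kk$.
Let $\Delta=\sum\delta_PP$ be a $\qq$-divisor with $0\leq \delta_P<1$.
For each prime divisor $P$, put $m_P=\lfloor 1/(1-\delta_P)\rfloor$.
This is the largest integer $m$ with $1-1/m\leq\delta_P$.
Set
\[
\WDiv(X,\Delta)=\bigoplus_P\tfrac{1}{m_P}\zz\cdot P
\qquad\text{and}\qquad
\Cl(X,\Delta)=\WDiv(X,\Delta)/\divv(\kk^*).
\]
The second group contains $\Cl(X)$ with finite index.
For a $\qq$-divisor $D$, the module $H^0(X,D)$ consists of zero and the $g\in\kk^*$ with $\divv(g)+D\geq0$.
Let $M$ be a finitely generated free abelian group with a homomorphism to the group of $\qq$-divisors.
Using the same letter for an element of $M$ and its image, we write
\[
R(X,M)=\bigoplus_{D\in M}H^0(X,D)\,t^D\subseteq\kk[M].
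\]

\begin{definition}
Assume that $\Cl(X,\Delta)$ is finitely generated.
Choose $M\to\WDiv(X,\Delta)$ so that $M\to\Cl(X,\Delta)$ is onto, and let $M^0$ be the kernel of the latter map.
Choose a homomorphism $\psi\colon M^0\to\kk^*$ with $\divv\psi(E)=E$.
The image of $R(X,M)$ in
\[
\kk[M]/(t^E-\psi(E)\mid E\in M^0)
\]
is a \emph{Cox ring} of $(X,\Delta)$, written $\Cox(X,\Delta)$.
\end{definition}

\begin{definition}[{\cite[Definition 4.4]{BM21}}]
Let $X$ be projective over $Z=\Spec A$.
The ring $\Cox^{(1)}(X/Z,\Delta)$ is a Cox ring of $(X,\Delta)$.
Inductively, $\Cox^{(k+1)}(X/Z,\Delta)$ is a Cox ring of the spectrum of $\Cox^{(k)}(X/Z,\Delta)$, endowed with the log pull-back of $\Delta$.
The iteration \emph{exists} if all class groups involved are finitely generated and all these rings are normal domains of finite type over $A$.
\end{definition}

We will see in Lemma~\ref{lem:coxcox} that the log pull-back has coefficients less than $1/2$.
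Hence the boundary plays no role after the first step, and the iteration is constant once it reaches a factorial ring.

\subsection{Fano type germs}
Here we record what we need from birational geometry.

A \emph{germ} is a projective morphism $X\to Z=\Spec A$, with $X$ normal and integral and $H^0(X,\oo_X)=A$.
We require $A$ to be the local ring of a variety at a closed point $z$, or the Henselization of such a ring.
In the second case the germ is \emph{Henselian}.
Finitely many divisors, covers, resolutions, or automorphisms over $Z$ always descend to varieties over a Zariski or \'etale neighborhood of $z$.
This is how results about varieties are applied to germs.

A pair $(X,\Delta)$ is of \emph{Fano type} over $Z$ if there is a $\qq$-divisor $\Delta'\geq0$, big over $Z$, such that $(X,\Delta+\Delta')$ is klt and $K_X+\Delta+\Delta'\sim_{\qq,Z}0$.

\begin{lemma}\label{lem:fano}
Let $X\to Z$ be a germ and let $(X,\Delta)$ be of Fano type over $Z$. Then:
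\begin{enumerate}
\item $H^i(W,\oo_W)=0$ for $i>0$ and every resolution $W\to X$,
\item $\Cl(X,\Delta)$ is finitely generated, and
\item $R(X,N)$ is of finite type over $A$ for every finitely generated group $N$ of $\qq$-divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta'\sim_\qq H+E$ with $H$ ample and $E\geq0$, and put $\Theta=\Delta+(1-\epsilon)\Delta'+\epsilon E$ for a small rational $\epsilon>0$.
Then $(X,\Theta)$ is klt and $-(K_X+\Theta)$ is ample.
So (1) follows from Kawamata--Viehweg vanishing and the rationality of klt singularities~\cite[Theorem 5.22]{KM98}.

Let $F\subseteq W$ be the fiber over $z$.
By (1) and the exponential sequence, a line bundle on $W$ with trivial class in $H^2(F,\zz)$ is analytically trivial near $F$.
By relative GAGA it is trivial.
Thus $\Pic(W)$ and its quotient $\Cl(X)$ are finitely generated, which gives (2).

Statement (3) is the finite generation theorem~\cite[Corollaries 1.1.9 and 1.3.2]{BCHM10}, applied on a small $\qq$-factorialization~\cite[Corollary 1.4.3]{BCHM10}.
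\end{proof}

\subsection{Admissible covers}\label{subsec:covers}
We next describe the finite covers that arise from Cox rings.

A \emph{cover} $\pi\colon Y\to X$ is the normalization of $X$ in a finite extension of $\kk$.
We call the cover, or the extension, \emph{admissible} for $(X,\Delta)$ if the ramification index $e_Q$ divides $m_P$ for every prime divisor $Q\subset Y$ with image $P$.
The log pull-back $\Delta_Y$ is given by $1-\delta_Q=e_Q(1-\delta_P)$.
For an admissible cover it is effective, and
\begin{equation}\label{eq:mult}
m_Q=m_P/e_Q.
\end{equation}
Hence a composition of two covers is admissible if and only if both steps are.
By Abhyankar's lemma, a compositum of admissible extensions is admissible.

Suppose that $X\to Z$ is a germ.
The domain $B=H^0(Y,\oo_Y)$ is finite over $A$, so it is local whenever $A$ is Henselian.
If $B$ is local, then $Y\to\Spec B$ is a germ of the same kind.
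If, in addition, the cover is admissible and $(X,\Delta)$ is of Fano type, then $(Y,\Delta_Y)$ is of Fano type.
To see this, pull back $\Delta'$ and use~\cite[Proposition 5.20]{KM98}.

\subsection{Finite groups}
We use three classical facts.

\begin{enumerate}
\item[(G1)] Every irreducible complex representation of a finite $p$-group is induced from a one-dimensional representation of a subgroup~\cite[Section 8.5]{Ser77}.
\item[(G2)] The derived lengths of the solvable subgroups of $\GL_s$, over all fields, have a finite maximum $\rho(s)$~\cite{Zas38}. Moreover, $\rho(s)=O(\log s)$~\cite{New72}.
\item[(G3)] A finite group with an abelian subgroup of index $i$ has a normal abelian subgroup of index at most $i^2$~\cite[Theorem 1.41]{Isa08}.
\end{enumerate}
The estimate in (G2) and the fact (G3) serve only to make the final bound logarithmic.

\section{Actions of finite solvable groups}\label{sec:groups}

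This section is independent of Cox rings.
Subsection~\ref{subsec:orbits} finds small orbits of $p$-groups, and Subsection~\ref{subsec:derived} turns them into a bound on the derived length.
We write $v_p$ for the $p$-adic valuation, and we call $p^{v_p(m)}$ the \emph{$p$-part} of a nonzero integer $m$.
Line bundles are written additively.

\subsection{Small orbits of $p$-groups}\label{subsec:orbits}
We first bound an orbit in terms of the degree of a polarization, and then find a good polarization by Riemann--Roch.

\begin{lemma}\label{lem:cut}
Let a finite $p$-group $G$ act on a projective variety $V$ of dimension $r$, not necessarily faithfully.
Let $L$ be an ample $G$-linearized line bundle, and let $q$ be the $p$-part of the degree $(L^r)$.
Then some orbit of $G$ on $V$ has at most $((r+1)!\,q)^{r+1}$ points.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
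Replacing $L$ by a large multiple prime to $p$ does not change $q$.
So we may assume that $h^0(mL)=\chi(mL)$ for all $m\geq1$.
The $r$-th finite difference of the Hilbert polynomial is
\[
(L^r)=\sum_{j=0}^r(-1)^{r-j}\binom{r}{j}\,h^0((j+1)L).
\]
Hence there is an $m$ with $1\leq m\leq r+1$ such that $pq$ does not divide $h^0(mL)$.
The representation $H^0(V,mL)$ then has an irreducible summand whose dimension is not divisible by $pq$.
By (G1), this summand is induced from a character of a subgroup $G'$.
The index of $G'$ is a power of $p$ not divisible by $pq$, so it is at most $q$.

We thus have a nonzero section of $mL$ that is an eigenvector for $G'$.
Its zero cycle is $G'$-invariant and has $L$-degree $m(L^r)$.
Group its components into $G'$-orbits.
The contribution of some orbit to the degree has $p$-part at most that of $m(L^r)$, hence at most $(r+1)q$.
Let $V'$ be a component in this orbit, let $e$ be the size of the orbit, and let $q'$ be the $p$-part of $(L^{r-1}\cdot V')$.
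Since $e$ is a power of $p$, we get
\[
e\,q'\leq(r+1)\,q.
\]
The stabilizer of $V'$ in $G'$ has index at most $qe$ in $G$.
By induction, it has an orbit on $V'$ with at most $(r!\,q')^r$ points.
The $G$-orbit containing it has size at most
\[
q\,e\,(r!\,q')^r\leq q\,(r!\,e\,q')^r\leq q\,((r+1)!\,q)^r\leq((r+1)!\,q)^{r+1}.\qedhere
\]
\end{proof}

\begin{notation}
For $n\geq0$, put $b(n)=(4^r(r+1)!)^{r+1}$, where $r=n(n+1)/2$.
This is an increasing function of $n$.
\end{notation}

\begin{proposition}\label{prop:orbit}
Let a finite $p$-group $G$ act on a smooth projective variety $S$ of dimension $n$, not necessarily faithfully.
If $p$ does not divide $\chi(\oo_S)$, then some orbit of $G$ on $S$ has at most $b(n)$ points.
\end{proposition}

\begin{proof}
We may assume that $n\geq1$.
Let $V\to S$ be the bundle of complete flags in the tangent bundle $T_S$.
It has dimension $r=n(n+1)/2$, the action of $G$ lifts to it, and $\chi(\oo_V)=\chi(\oo_S)$.
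It suffices to find a small orbit on $V$.

The graded pieces $L_1,\dots,L_n$ of the tautological flag are $G$-linearized.
The bundle $T_V$ has a filtration whose quotients are the $L_i$ and the $L_j-L_i$ for $i<j$.
So its Chern roots $x_1,\dots,x_r$ are first Chern classes of $G$-linearized line bundles.
Write $x/(1-e^{-x})=\sum_j\beta_jx^j$.
The Hirzebruch--Riemann--Roch formula reads
\[
\chi(\oo_V)=\sum_{j_1+\dots+j_r=r}\beta_{j_1}\cdots\beta_{j_r}\,(x_1^{j_1}\cdots x_r^{j_r}).
\]
The series $\sum_j\beta_jx^j$ is the inverse of $\sum_j(-x)^j/(j+1)!$, and $v_p((j+1)!)\leq j/(p-1)$ by Legendre's formula.
Induction on $j$ gives $v_p(\beta_j)\geq-j/(p-1)$.
As $\chi(\oo_V)$ is prime to $p$, one of the intersection numbers above has valuation at most $r/(p-1)$.
Write it as $(M_1\cdots M_r)$, where the $M_i$ are $G$-linearized line bundles.

Choose a $G$-linearized line bundle $H$ such that $L_I=H+\sum_{i\in I}M_i$ is ample for every $I\subseteq\{1,\dots,r\}$.
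A large multiple of $\sum_{g\in G}g^*H_0$, with $H_0$ ample, will do.
The polarization identity
\[
r!\,(M_1\cdots M_r)=\sum_I(-1)^{r-|I|}\,(L_I^r)
\]
shows that $v_p((L_I^r))\leq 2r/(p-1)$ for some $I$.
Since $p\leq2^{p-1}$, the $p$-part of $(L_I^r)$ is at most $4^r$.
Now apply Lemma~\ref{lem:cut} to $L_I$.
\end{proof}

\subsection{The derived length}\label{subsec:derived}
We now apply Proposition~\ref{prop:orbit} to a stratum of a fiber.

\begin{notation}\label{not:constants}
For $n\geq1$, put
\[
\ell=\lfloor\log_2(n!\,b(n))\rfloor,\qquad
d(n)=\rho(n+\ell)+\lceil\log_2\ell\rceil+2,\qquad
k(n)=d(n)+1.
\]
We have $\ell=O(n^4\log n)$, so $d(n)$ and $k(n)$ are $O(\log n)$ by (G2).
\end{notation}

\begin{theorem}\label{thm:derived}
Let $X\to Z$ be a projective contraction of normal varieties with $\dim X=n\geq1$.
Let a finite group $G$ act on $X\to Z$, faithfully on $X$ and fixing a closed point $z\in Z$.
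Assume that $(R^if_*\oo_W)_z=0$ for $i>0$, where $W\to X$ is a resolution and $f\colon W\to Z$ is the induced map.
\begin{enumerate}
\item Every $p$-subgroup of $G$ has an abelian subgroup of index at most $p^\ell$ that is generated by $n$ elements.
\item If $G$ is solvable, then its derived length is at most $d(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis does not depend on the resolution.
By functorial resolution and principalization~\cite[Chapter 3]{Kol07}, we may assume that $W$ is projective over $X$, that $G$ acts on it, and that the reduced fiber $F=f^{-1}(z)$ is a simple normal crossing divisor, unless $Z$ is a point and $F=W$.

We first check that $\chi(\oo_F)=1$, by a known argument (cf.~\cite[Lemma 1.2]{Nam01}).
The scheme $F$ is projective with Du Bois singularities, so $H^i(F,\cc)\to H^i(F,\oo_F)$ is surjective~\cite[Chapter 6]{Kol13}.
In the analytic topology, this map factors as
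\[
H^i(F,\cc)=(R^if_*\cc)_z\longrightarrow(R^if_*\oo_W)_z\longrightarrow H^i(F,\oo_F).
\]
Thus $H^i(F,\oo_F)=0$ for $i>0$.
Since $F$ is connected and reduced, $\chi(\oo_F)=1$.

A stratum of $F$ is a connected component of an intersection of irreducible components of $F$.
Strata are smooth projective varieties.
Inclusion-exclusion gives
\[
1=\chi(\oo_F)=\sum_{S\text{ stratum}}(-1)^{\dim F-\dim S}\chi(\oo_S).
\]
A $p$-subgroup $\Gamma\leqslant G$ permutes the strata, and each nontrivial orbit contributes a multiple of $p$ to the sum.
Hence $\Gamma$ preserves a stratum $S$ with $\chi(\oo_S)$ prime to $p$.
By Proposition~\ref{prop:orbit}, there is a point $w\in S$ whose stabilizer $\Gamma_w$ has index at most $b(n)$ in $\Gamma$.

The finite group $\Gamma_w$ acts faithfully on the smooth variety $W$ and fixes $w$.
By linearization, it acts faithfully on $T_wW\cong\cc^n$.
By (G1), it acts by monomial matrices in a suitable basis.
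The diagonal ones form an abelian subgroup of index at most $n!$, generated by $n$ elements.
The index of this subgroup in $\Gamma$ is a power of $p$ not exceeding $n!\,b(n)$, so it is at most $p^\ell$.
This proves (1).

Now let $G$ be solvable, and fix a chief series of $G$.
Each factor $H/H'$ is an $\mathbb{F}_p$-vector space for some $p$, and it is a quotient of a Sylow $p$-subgroup of $H$.
By (1), its dimension is at most $n+\ell$.
By (G2), the term $C=G^{(\rho(n+\ell))}$ of the derived series acts trivially on every factor by conjugation.
Intersecting the chief series with $C$ therefore gives a central series of $C$.
So $C$ is nilpotent, and it is the product of its Sylow subgroups.

Let $\Gamma$ be one of these Sylow subgroups.
By (1) and (G3), it has a normal abelian subgroup with quotient of order at most $p^{2\ell}$.
This quotient has nilpotency class less than $2\ell$.
The $i$-th derived subgroup of any group lies in the $2^i$-th term of its lower central series.
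So the quotient has derived length at most $\lceil\log_2\ell\rceil+1$.
Hence $C$ has derived length at most $\lceil\log_2\ell\rceil+2$, and (2) follows.
\end{proof}

\section{Boundedness of the iteration}\label{sec:bounded}

It remains to connect Cox rings with Theorem~\ref{thm:derived}.
Subsection~\ref{subsec:cox-cover} attaches a finite cover to a Cox ring, and Subsection~\ref{subsec:tower} bounds the resulting tower.
The idea of this reduction is due to Braun~\cite[Lemma 1]{Bra19}, with a relative version in~\cite[Lemma 4.1]{BM21}, and the link with derived series goes back to~\cite{ABHW18}.
We give direct proofs, using Kummer theory and a class group computation in the spirit of~\cite{EKW04}.

\subsection{The finite cover attached to a Cox ring}\label{subsec:cox-cover}
Here $X\to Z=\Spec A$ is either a germ or a projective contraction onto an affine variety, with $X$ normal.
We assume that $\Cl(X,\Delta)$ is finitely generated, and we denote its torsion subgroup by $T$.

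Let $R=\Cox(X,\Delta)$ be defined by $M$ and $\psi$.
Write $M=M'\oplus N$, where $M'$ is the preimage of $T$.
Then $N$ maps isomorphically onto a complement of $T$, so we may view $N$ as a group of divisors.
Choose a basis $E_1,\dots,E_s$ of $M'$ and integers $d_i\geq1$ such that $d_1E_1,\dots,d_sE_s$ is a basis of $M^0$.
In an algebraic closure of $\kk$, pick $y_i$ with $y_i^{d_i}=\psi(d_iE_i)$, and put $\kk_1=\kk(y_1,\dots,y_s)$.

Consider exponent vectors $a$ with $0\leq a_i<d_i$.
For $a\neq0$ the divisor $\sum a_iE_i$ is not principal, so $y^a\notin\kk$.
By Kummer theory, $\kk_1/\kk$ is abelian of degree $d_1\cdots d_s=|T|$, and the eigenspaces of its Galois group are the lines $\kk y^a$.
The ramification index over $P$ is the least common denominator of the numbers $\coeff_P(E_i)$, so the extension is admissible.
Let
\[
\pi\colon(X_1,\Delta_1)\longrightarrow(X,\Delta)
\]
be the corresponding cover, with the log pull-back of $\Delta$.
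We call it the \emph{cover attached to $R$}, and we put $N_1=\pi^*N$.

By construction, $\kk[M]/(t^E-\psi(E))=\kk_1[N]$ and $\divv(y^a)=\pi^*\sum a_iE_i$.
For $D\in N$, the eigenspace decomposition of $H^0(X_1,\pi^*D)$ is $\bigoplus_aH^0(X,D+\sum a_iE_i)\,y^a$.
Therefore
\begin{equation}\label{eq:section-ring}
R=R(X_1,N_1).
\end{equation}
Since $M\to\Cl(X,\Delta)$ is onto, every $E\in\WDiv(X,\Delta)$ satisfies
\begin{equation}\label{eq:pullback}
\pi^*E=\divv(h)+D\quad\text{for some eigenvector $h\in\kk_1^*$ and some $D\in N_1$.}
\end{equation}
If the class of $E$ is torsion, then we can take $D=0$.

\begin{lemma}\label{lem:coxcox}
With this notation, $R$ is a Krull domain, and the following hold.
\begin{enumerate}
\item The group $N_1$ injects into $\Cl(X_1,\Delta_1)$, and $\Cl(R)\cong\Cl(X_1,\Delta_1)/N_1$. In particular, $R$ is factorial if $T=0$.
\item The log pull-back of $\Delta$ to $\Spec R$ has coefficients in $[0,1/2)$.
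\item If $\Cl(X_1,\Delta_1)$ is finitely generated, then every Cox ring of $\Spec R$ is isomorphic to a Cox ring of $(X_1,\Delta_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D\in N$ and $\pi^*D$ is principal, then taking norms shows that $|T|D$ is principal, so $D=0$.
This proves the injectivity in (1).

For a prime divisor $Q\subset X_1$ with image $P$, define a valuation on $\kk_1[N_1]$ by
\[
w_Q\Big(\sum_Dh_Dt^D\Big)=m_Q\cdot\min_{h_D\neq0}\,\coeff_Q(\divv(h_D)+D).
\]
It is integer valued by~\eqref{eq:mult}.
It takes the value $1$, by~\eqref{eq:pullback} applied to $E=P/m_P$.
By~\eqref{eq:section-ring}, the ring $R$ is cut out of the factorial ring $\kk_1[N_1]$ by the conditions $w_Q\geq0$.
In particular, it is a Krull domain.

The classes of $N$ form a subgroup of finite index in $\Cl(X,\Delta)$, so $N_1$ contains an ample Cartier divisor $H$.
This has two consequences.
First, any $ht^D$ is carried into $R$ by multiplication with a suitable nonzero element of $H^0(X_1,mH)\,t^{mH}$, for $m\gg0$.
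So $\kk_1[N_1]$ is the localization of $R$ at its nonzero homogeneous elements.
Second, $H^0(X_1,mH+Q)\neq H^0(X_1,mH)$ for $m\gg0$, so none of the conditions $w_Q\geq0$ can be omitted.
The valuations of the height one primes define a Krull domain, and they belong to every family of valuations that defines it~\cite[Theorem 12.3]{Mat86}.
Hence the prime divisors of $\Spec R$ are exactly those of $\kk_1[N_1]$ together with the $w_Q$.

Call a divisor on $\Spec R$ homogeneous if it is a combination of the $w_Q$.
Sending $w_Q$ to $Q/m_Q$ identifies the group of homogeneous divisors with $\WDiv(X_1,\Delta_1)$.
Under this identification, the divisor of $ht^D$ is $\divv(h)+D$.
Since $\kk_1[N_1]$ is factorial, every divisor on $\Spec R$ is linearly equivalent to a homogeneous one.
The rational functions with homogeneous divisor are the units of $\kk_1[N_1]$, that is, the elements $ht^D$.
This gives the formula for $\Cl(R)$.
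If $T=0$, then $X_1=X$ and $N_1$ maps onto $\Cl(X,\Delta)$, so $\Cl(R)=0$.

For (2), note that $w_Q$ restricts to $m_P\operatorname{ord}_P$ on $\kk$.
Its coefficient in the log pull-back is therefore $1-m_P(1-\delta_P)$, which is nonnegative and less than $1/(m_P+1)$.
The other prime divisors dominate $X$ and have coefficient zero.

For (3), let a Cox ring of $\Spec R$ be defined by $\widetilde M$ and $\widetilde\psi$.
After moving the divisors in their classes, and changing $\widetilde\psi$ accordingly, we may assume that $\widetilde M$ maps to $\WDiv(X_1,\Delta_1)$.
For $E\in\widetilde M$, the description of the prime divisors gives
\[
H^0(\Spec R,E)=\bigoplus_{D\in N_1}H^0(X_1,E+D)\,t^D.
\]
Thus $R(\Spec R,\widetilde M)=R(X_1,\widetilde M\oplus N_1)$.
For $E\in\widetilde M^0$, we have $\widetilde\psi(E)=h_Et^{D_E}$ with $\divv(h_E)=E-D_E$.
By (1), the map $\widetilde M\oplus N_1\to\Cl(X_1,\Delta_1)$ is onto, and its kernel consists of the pairs $(E,-D_E)$.
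The relations $t^E=\widetilde\psi(E)$ become $t^{(E,-D_E)}=h_E$, and these define a Cox ring of $(X_1,\Delta_1)$.
\end{proof}

The next lemma says that, over a local base, $X_1$ is a maximal abelian cover.

\begin{lemma}\label{lem:maximal}
Assume that $X\to Z$ is a germ.
\begin{enumerate}
\item The ring $A_1=H^0(X_1,\oo_{X_1})$ is local.
\item Let $Y\to X$ be an admissible abelian cover that factors through $X_1$. If $H^0(Y,\oo_Y)$ is local, then $Y=X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite $A$-module $A_1$ is spanned by $1$ and by elements $h=gy^a$ with $g\in\kk^*$ and $a\neq0$.
Such an $h$ has nonzero divisor, because $\sum a_iE_i$ is not principal.
So $h^{|T|}$ is a non-unit of $A$, and $h$ lies in every maximal ideal of $A_1$.
This proves (1).

For (2), the function field of $Y$ is spanned over $\kk$ by eigenvectors of $\Gal(Y/X)$.
Let $y$ be one of them.
Its divisor is Galois invariant, so it equals the pull-back of a $\qq$-divisor $E$ on $X$.
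By admissibility, $E\in\WDiv(X,\Delta)$.
The class of $E$ is torsion, because a power of $y$ lies in $\kk$.
By~\eqref{eq:pullback}, some eigenvector $h\in\kk_1^*$ has the same divisor on $Y$ as $y$.
Then $y/h$ is both an eigenvector and a unit of the local ring $H^0(Y,\oo_Y)$.
The Galois group acts trivially on the residue field $\cc$, so the character of $y/h$ is trivial.
Hence $y\in\kk h\subseteq\kk_1$.
\end{proof}

\subsection{The tower of covers}\label{subsec:tower}
We can now put the pieces together.

\begin{theorem}\label{thm:bounded}
Let $X\to Z$ be a germ with $\dim X=n\geq1$, and let $(X,\Delta)$ be of Fano type over $Z$.
The following hold for any choice of Cox rings.
\begin{enumerate}
\item The iteration exists. There is a tower of admissible abelian covers
\[
(X,\Delta)=(X_0,\Delta_0)\longleftarrow(X_1,\Delta_1)\longleftarrow(X_2,\Delta_2)\longleftarrow\cdots
\]
such that $\Cox^{(k+1)}(X/Z,\Delta)$ is a Cox ring of $(X_k,\Delta_k)$, with attached cover $X_{k+1}$.
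\item If every $X_k\to X$ is Galois, then $X_k=X_{d(n)}$ for $k\geq d(n)$, and $\Cox^{(k)}(X/Z,\Delta)$ is factorial for $k\geq k(n)$.
\item If the germ is Henselian, then $X_{k+1}$ is the largest admissible abelian cover of $(X_k,\Delta_k)$, and every $X_k\to X$ is Galois.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we show by induction that, in addition, $A_k=H^0(X_k,\oo_{X_k})$ is local and $(X_k,\Delta_k)$ is of Fano type over $\Spec A_k$.
Suppose that this holds for $k$, and that $\Cox^{(k+1)}$ is a Cox ring of $(X_k,\Delta_k)$.
Let $X_{k+1}$ be the attached cover.
By Lemma~\ref{lem:maximal}(1) and Subsection~\ref{subsec:covers}, the two additional properties pass to $X_{k+1}$.
By Lemma~\ref{lem:fano} and~\eqref{eq:section-ring}, the group $\Cl(X_{k+1},\Delta_{k+1})$ is finitely generated, and $\Cox^{(k+1)}$ is of finite type over $A_{k+1}$, hence over $A$.
By Lemma~\ref{lem:coxcox}, the ring $\Cox^{(k+2)}$ is defined, and it is a Cox ring of $(X_{k+1},\Delta_{k+1})$.

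For (2), fix $k\geq d(n)$ and put $G_j=\Gal(X_k/X_j)$ for $j\leq k$.
For $j<k$, the quotient $Y=X_k/[G_j,G_j]$ is an admissible abelian cover of $(X_j,\Delta_j)$ that factors through $X_{j+1}$.
The ring $H^0(Y,\oo_Y)$ is local, because its integral extension $A_k$ is local.
By Lemma~\ref{lem:maximal}(2), we get $Y=X_{j+1}$, that is, $G_{j+1}=[G_j,G_j]$.
So the $G_j$ form the derived series of $G_0$, and $G_0$ is solvable.

The group $G_0$ acts faithfully on $X_k$ and fixes the closed point of $\Spec A_k$.
Descend $X_k\to\Spec A_k$, with this action, to varieties.
By Lemma~\ref{lem:fano}(1), Theorem~\ref{thm:derived} applies and gives $G_{d(n)}=1$.
Thus $X_k=X_{d(n)}$ for all $k\geq d(n)$.
The degree of $X_{k+1}\to X_k$ is the order of the torsion subgroup of $\Cl(X_k,\Delta_k)$.
So this subgroup is trivial for $k\geq d(n)$, and $\Cox^{(k+1)}$ is factorial by Lemma~\ref{lem:coxcox}(1).

For (3), place the function fields $\kk_k$ of the $X_k$ in an algebraic closure $\overline{\kk}$.
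Let $\mathbb{L}/\kk_k$ be an admissible abelian extension.
Then so is $\mathbb{L}\kk_{k+1}/\kk_k$.
The locality assumption of Lemma~\ref{lem:maximal}(2) is automatic over a Henselian ring, so $\mathbb{L}\subseteq\kk_{k+1}$.
Hence $\kk_{k+1}$ is the largest abelian extension of $\kk_k$ that is admissible for $(X,\Delta)$.
It is therefore preserved by every $\kk$-automorphism of $\overline{\kk}$ that preserves $\kk_k$.
By induction, every $\kk_k/\kk$ is Galois.
\end{proof}

\begin{corollary}\label{cor:zariski}
In the situation of Theorem~\ref{thm:bounded}, the iteration reaches a factorial ring, whether or not the covers are Galois.
\end{corollary}

\begin{proof}
Let $X_k^h$ be the base change of $X_k$ to the Henselization $A^h$ of $A$.
It is normal.
Its ring of global functions $A_k\otimes_AA^h$ is the Henselization of the local ring $A_k$, so $X_k^h$ is connected, hence integral.
The $X_k^h$ thus form a tower of admissible abelian covers of the Henselian Fano type germ $(X^h,\Delta^h)$, with the same degrees as the original tower.

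By Theorem~\ref{thm:bounded}(3) and induction on $k$, taking composita, $X_k^h$ is dominated by the $k$-th cover in the tower of $(X^h,\Delta^h)$.
That tower is eventually constant, so the degree of $X_k\to X$ is bounded independently of $k$.
Hence $X_{k+1}=X_k$ for some $k$, and then $\Cox^{(k+1)}$ is factorial by Lemma~\ref{lem:coxcox}(1).
\end{proof}

\section{Examples and proofs of the main results}\label{sec:ex}

We close with two examples that mark the limits of Theorem~\ref{thm:bounded}, followed by the proofs of the statements in the introduction.

\subsection{Long iterations}
Both examples rely on one remark.
By Lemma~\ref{lem:coxcox}(1), for $k\geq1$ the class group of $\Cox^{(k)}$ is the quotient of $\Cl(X_k,\Delta_k)$ by a torsion-free subgroup.
So $\Cox^{(k)}$ is not factorial as long as $X_{k+1}\neq X_k$.

\begin{example}\label{ex:sharp}
Let $n\geq4$ and $j=\lfloor\log_2n\rfloor-1$.
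A Sylow $2$-subgroup $G$ of the symmetric group on $2^j$ letters is a $j$-fold wreath product of groups of order two, and it has derived length $j$.
Let $G$ act on $\cc^n$ by two copies of the permutation representation and trivially on the remaining coordinates.
This action is free in codimension one.

Let $U$ be the Henselization of $\cc^n$ at the origin, and consider the klt singularity $X=Z=U/G$ with $\Delta=0$.
By purity of the branch locus, $U$ has no nontrivial admissible cover, so it dominates every admissible cover of $X$.
By Theorem~\ref{thm:bounded}(3), we get $X_k=U/G^{(k)}$.
Hence $\Cox^{(k)}$ is not factorial for $1\leq k<j$.
Any constant that works in Theorem~\ref{introthm:main} is therefore at least $\lfloor\log_2n\rfloor-1$.
\end{example}

\begin{example}\label{ex:zariski}
Let $A$ be $\cc[a,a^{-1}]$ or its localization at $a=1$.
Let $Z=\Spec A$ and $X=\pp^1_A$.
Let $P=\{q(x,y)=0\}$ be a prime divisor that is \'etale of degree two over $Z$, for instance with $q=x^2-ay^2$.
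For $j\geq1$, put
\[
\Delta=(1-2^{-j})P.
\]
The pair $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample over $Z$, so the pair is of Fano type.

The group $\Cl(X,\Delta)$ is generated by $H=\{y=0\}$ and $2^{-j}P$, with the single relation $P=2H$.
Its torsion subgroup has order two and is generated by $\frac12P-H$.
So for every choice of Cox ring, $\kk_1$ is obtained by adjoining a square root of $uq/y^2$ for some $u\in A^*$.
In other words,
\[
X_1=\{w^2=u\,q(x,y)\}\subset\pp^2_A.
\]
This is a smooth conic over $Z$.
It has a section by Tsen's theorem, and $A$ is a principal ideal domain, so $X_1\cong\pp^1_A$.
Moreover, $\Delta_1=(1-2^{-(j-1)})P_1$, where $P_1=\{w=0\}$ is isomorphic to $P$ over $Z$.

Thus $(X_1,\Delta_1)$ has the same form as $(X,\Delta)$, with $j-1$ in place of $j$.
By induction, $X_{k+1}\neq X_k$ for $k<j$.
So no choice makes $\Cox^{(k)}$ factorial for $1\leq k<j$, although $\dim X=2$.
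Over the Henselization at $a=1$, the divisor $P$ splits into two sections.
The torsion subgroup then becomes cyclic of order $2^j$, and the tower has a single step.
\end{example}

\subsection{Proofs of the main results}
All three statements are now at hand, with the constants of Notation~\ref{not:constants}.

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
The iteration exists by Theorem~\ref{thm:bounded}(1).
The covers are Galois by part (3) of that theorem, so part (2) gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:solvable}]
This is Theorem~\ref{thm:derived}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:zariski}]
Part (1) combines Theorem~\ref{thm:bounded}(1) with Corollary~\ref{cor:zariski}.
Part (2) is Theorem~\ref{thm:bounded}(2), and part (3) is Example~\ref{ex:zariski}.
\end{proof}

\end{document}
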